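\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\WW{\mathbb W}
\newcommand\ZZ{\mathbb Z}
\newcommand\bE{\mathbf E}
\newcommand\bP{\mathbf P}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\lmax{\overline{\ell}}
\newcommand\lmin{\underline{\ell}}

\begin{document}

\title[A short proof of consistency of MLE]{A short proof of consistency of MLE in partially observed diffusion models on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

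\begin{abstract}
Ekren and Nadtochiy proved that the maximum likelihood estimator is consistent when a non-degenerate diffusion with periodic coefficients is observed in white noise. We give a short proof under the same assumptions, which also yields almost sure convergence. The proof does not use the stochastic filter. Two applications of the Cauchy--Schwarz inequality show that the initial state of the signal changes the log-likelihood by an amount whose mean is bounded in time. Consistency then follows from subadditivity and Birkhoff's ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study a hidden signal $X$ in $\RR^q$ and its noisy observation $Y$ in $\RR^m$, given by
\begin{align}
&dX_t=b^\theta(X_t)\,dt+\sigma^\theta(X_t)\,dB_t,\qquad X_0\sim\nu,\label{eq.X}\\
&dY_t=h^\theta(X_t)\,dt+dW_t,\qquad Y_0=0.\label{eq.Y}
\end{align}
Here $B$ and $W$ are standard Brownian motions in $\RR^d$ and $\RR^m$, the initial state $X_0$ is independent of $B$, and $W$ is independent of $X$. The parameter $\theta$ belongs to a metric space $(\Theta,\bar d)$ and has to be estimated from $Y_{[0,t]}$ alone. See \cite{BC} for background on this model.

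\smallskip

Our aim is a short proof of the theorem of Ekren and Nadtochiy \cite[Theorem 1]{EN}, which states that the maximum likelihood estimator (MLE) of $\theta$ is consistent as $t\to\infty$. For hidden Markov models in discrete time, such results go back to \cite{BP} and were extended in \cite{Leroux}, \cite{DMR}, \cite{DMOvH}. In continuous time, \cite{Chigansky} treats finite-state signals, and \cite{NY} gives a sufficient condition for consistency in diffusion models. As far as we know, \cite{EN} contains the only earlier proof under the assumptions made below.

The difficulty is that the likelihood is not a product of terms that each depend on a short piece of the observation. The proof in \cite{EN} deals with this through the stochastic filter. It derives kernel estimates for the Zakai equation, proves that the filter is exponentially stable and uniformly robust in $\theta$, and uses a coupling of the signal to obtain a limiting contrast function. None of these steps is needed here. We view the likelihood as a function of the initial state $x$ of the signal, and argue as follows.
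\begin{enumerate}
\item[(i)] The oscillation of the log-likelihood over $x$ has a mean that is bounded in time.
\item[(ii)] The expected log-likelihood ratio of a wrong parameter to the true one tends to $-\infty$. No rate is required.
\item[(iii)] By (i) and (ii), on one sufficiently long time interval this ratio has negative mean, even after it is maximized over the initial states and over nearby parameters. The maximized ratio is subadditive in time, so the ergodic theorem applies.
\end{enumerate}
Apart from textbook probability, the only input is the classical Gaussian bound on the transition density of $X$, at a single time and for each $\theta$ separately.

Several of the ingredients are known. The scheme of (iii) is Wald's compactness argument \cite{Wald} combined with subadditivity, as in \cite{Leroux} and \cite{DMOvH}. The latter paper also observes that no limiting contrast function is needed, and separates the parameters by a large deviation estimate. Our replacement for that estimate, namely singularity together with a bounded distortion, is in the spirit of Bowen's proof of the uniqueness of equilibrium states \cite{Bowen}. The singularity of the observation laws, and the way it is used with Fatou's lemma in (ii), appear in \cite{EN}. The pathwise form of the Kallianpur--Striebel formula \cite{KS} is due to Clark \cite{Clark}, \cite{CC}. The step that we have not seen elsewhere is the proof of (i) in Proposition \ref{prop:contract}. It adapts a device familiar from elliptic regularity theory: interpolate between a small power of a function and its supremum, and then absorb the supremum.

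\medskip

We work under the three assumptions of \cite{EN}. Put $a^\theta:=\sigma^\theta(\sigma^\theta)^\top$.

\begin{ass}\label{ass:periodic}
The coefficients $b^\theta,\sigma^\theta,h^\theta$ are $\ZZ^q$-periodic.
\end{ass}

\begin{ass}\label{ass:regular}
The eigenvalues of $a^\theta(x)$ are bounded away from zero, uniformly in $(\theta,x)$, and
$\sup_{\theta\in\Theta}\big(\|a^\theta\|_{C^1}+\|b^\theta\|_{C^1}+\|h^\theta\|_{C^2}\big)<\infty$.
\end{ass}

\begin{ass}\label{ass:cont}
The space $\Theta$ is compact, and $\theta\mapsto(a^\theta,b^\theta,h^\theta)$ is continuous with values in $C^1\times C\times C^2$.
\end{ass}

For each $\nu$ in the set $\cP(\RR^q)$ of probability measures on $\RR^q$, the law of $X$ is unique, Markov, and depends on $\sigma^\theta$ only through $a^\theta$ \cite{SV}. We write $\PP^{\theta,\nu}$ for the law of $(X,Y)$, and $\PP^{\theta,x}$ if $\nu=\delta_x$. We identify periodic functions with functions on $\TT:=\RR^q/\ZZ^q$, and measures on $\TT$ with measures on $[0,1)^q$.

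\begin{lemma}\label{le:harnack}
For each $\theta\in\Theta$, there is a constant $\kappa_\theta\geq1$ such that
\begin{align}
\EE^{\theta,x}f(X_1)\leq\kappa_\theta\,\EE^{\theta,z}f(X_1)\label{eq.harnack}
\end{align}
for all $x,z\in\RR^q$ and all periodic Borel $f\geq0$. Moreover, the projection of $X$ on $\TT$ has a unique invariant law $\nu_0^\theta$.
\end{lemma}

This standard fact is proved in Subsection \ref{subse:harnack}.

\smallskip

Let $\Omega$ be the space of continuous paths $y:\RR_+\to\RR^m$ with $y_0=0$. We equip it with locally uniform convergence, the natural filtration $(\cF_t)$ and the Wiener measure $\WW$. Denote by $Q^{\theta,\nu}$ the law of $Y$ under $\PP^{\theta,\nu}$, and put $Q^\theta:=Q^{\theta,\nu_0^\theta}$. The observation can determine $\theta$ only up to the class
\begin{align*}
\overline\Theta(\theta):=\{\theta'\in\Theta:\ Q^{\theta'}=Q^\theta\}.
\end{align*}
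The \emph{likelihood} $L_t^{\theta,\nu}$ is the density of $Q^{\theta,\nu}$ with respect to $\WW$ on $\cF_t$. Lemma \ref{le:pathwise} below provides a strictly positive version that is continuous in $(t,\theta,y)$, and we always use this version.

\begin{definition}\label{def:MLE}
An \emph{MLE} associated with $\nu$ is an $(\cF_t)$-adapted, $\Theta$-valued process $\hat\theta^\nu$ such that, for each $t\geq0$, the point $\hat\theta^\nu_t$ maximizes $\theta'\mapsto L_t^{\theta',\nu}$, $\WW$-a.s.
\end{definition}

\begin{remark}
In \cite{EN}, the same density is expressed through the filter and is taken to be continuous in $\theta$ (see Remark 4 there). Since $\Theta$ is separable, two such versions agree for all $\theta$ outside a single null set. Hence Definition \ref{def:MLE} covers every MLE in the sense of \cite{EN}.
\end{remark}

The second assertion of the next theorem is \cite[Theorem 1]{EN}. The first one strengthens it: almost surely, all maximizers of the likelihood approach $\overline\Theta(\theta)$.

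\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:periodic}--\ref{ass:cont} hold. Fix $\theta\in\Theta$, $\nu\in\cP(\RR^q)$ and $\varepsilon>0$, and put $\Theta_\varepsilon:=\{\theta'\in\Theta:\ \bar d(\theta',\overline\Theta(\theta))\geq\varepsilon\}$. Then
\begin{align}
\limsup_{t\to\infty}\ \frac1t\,\sup_{\theta'\in\Theta_\varepsilon}\log\frac{L_t^{\theta',\nu}}{L_t^{\theta,\nu}}<0\qquad Q^\theta\text{-a.s.},\label{eq.main}
\end{align}
where $\sup\emptyset=-\infty$. Consequently, every MLE $\hat\theta^\nu$ satisfies
\begin{align}
\lim_{t\to\infty}\PP^{\theta,\nu_0^\theta}\left(\bar d(\hat\theta^\nu_t,\overline\Theta(\theta))\geq\varepsilon\right)=0.\label{eq.consistency}
\end{align}
\end{theorem}

\begin{cor}
If, in addition, $\theta\mapsto Q^\theta$ is injective, then every MLE converges to $\theta$ in $\PP^{\theta,\nu_0^\theta}$-probability.
\end{cor}

We do not recover the uniform robustness of the filter \cite[Proposition 1]{EN}, which is a separate result of that paper.

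\smallskip

Section \ref{se:prelim} introduces the pathwise likelihood (Lemma \ref{le:pathwise}) and proves the key inequality (Proposition \ref{prop:contract}). The three subsections of Section \ref{se:proof} carry out steps (i), (ii) and (iii). The Appendix contains the proofs of the standard lemmas.

\section{Preliminary results}\label{se:prelim}

Assumptions \ref{ass:periodic}--\ref{ass:cont} are in force from now on. We write $\mu[f]:=\int f\,d\mu$ and, for $y\in\Omega$,
\begin{align*}
\|y\|_t:=\sup_{s\leq t}|y_s|,\qquad S_ty:=y_{t+\cdot}-y_t\in\Omega.
\end{align*}
Let $\varsigma^\theta:=(a^\theta)^{1/2}$. The matrix square root is Lipschitz on symmetric matrices whose eigenvalues exceed a fixed positive constant. Thus $\varsigma^\theta$ is bounded and Lipschitz, uniformly in $\theta$, and it is continuous in $\theta$ in the uniform norm. On an auxiliary probability space, with measure $\bP$, expectation $\bE$ and a $q$-dimensional Brownian motion $\beta$, let $\xi=\xi^{\theta,x}$ be the strong solution of
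\begin{align*}
d\xi_t=b^\theta(\xi_t)\,dt+\varsigma^\theta(\xi_t)\,d\beta_t,\qquad\xi_0=x.
\end{align*}
It has the law of $X$ under $\PP^{\theta,x}$. Since $h^\theta\in C^2$, the process $h^\theta(\xi)$ is a semimartingale. For every fixed path $y\in\Omega$, we can therefore define
\begin{align*}
&Z_t^{\theta,x}(y):=\exp\left(y_t^\top h^\theta(\xi_t)-\int_0^ty_r^\top\,dh^\theta(\xi_r)-\frac12\int_0^t|h^\theta(\xi_r)|^2\,dr\right),\\
&\ell_t^\theta(x,y):=\bE\,Z_t^{\theta,x}(y).
\end{align*}
The function $\ell_t^\theta(x,y)$ is periodic in $x$, depends on $y$ only through $y_{[0,t]}$, and equals $1$ for $t=0$. The next lemma is proved in Subsection \ref{subse:pathwise}.

\begin{lemma}\label{le:pathwise}
There is a constant $C>0$ such that, with $K_t(y):=e^{C(1+t)(1+\|y\|_t^2)}$, the following hold for all $s,t\geq0$, $\theta\in\Theta$, $x\in\RR^q$, $y\in\Omega$ and $\nu\in\cP(\RR^q)$.
\begin{enumerate}
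\item[(a)] $\bE\,Z_t^{\theta,x}(y)^p\leq K_t(y)$ for $|p|\leq2$, and $1/K_t(y)\leq\ell_t^\theta(x,y)\leq K_t(y)$.
\item[(b)] The function $(t,\theta,x,y)\mapsto\ell_t^\theta(x,y)$ is continuous.
\item[(c)] $\ell_{t+s}^\theta(x,y)=\bE\big[Z_t^{\theta,x}(y)\,\ell_s^\theta(\xi_t^{\theta,x},S_ty)\big]$.
\item[(d)] $L_t^{\theta,\nu}(y):=\int\ell_t^\theta(x,y)\,\nu(dx)$ is a density of $Q^{\theta,\nu}$ with respect to $\WW$ on $\cF_t$.
\end{enumerate}
\end{lemma}

Define the following continuous functions on $\Omega$:
\begin{align*}
\lmax_t^{\,\theta}:=\max_{x\in\TT}\ell_t^\theta(x,\cdot),\qquad
\lmin_t^\theta:=\min_{x\in\TT}\ell_t^\theta(x,\cdot),\qquad
D_t^\theta:=\log\big(\lmax_t^{\,\theta}/\lmin_t^\theta\big).
\end{align*}
Parts (d) and (c) of the lemma give
\begin{align}
&\lmin_t^\theta\leq L_t^{\theta,\nu}\leq\lmax_t^{\,\theta},\label{eq.sandwich}\\
&\lmax_{t+s}^{\,\theta}\leq\lmax_t^{\,\theta}\cdot(\lmax_s^{\,\theta}\circ S_t),\qquad
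\lmin_{t+s}^\theta\geq\lmin_t^\theta\cdot(\lmin_s^\theta\circ S_t).\label{eq.submult}
\end{align}

The following inequality is the heart of the proof. The Cauchy--Schwarz inequality separates the weight $Z$ from the endpoint of the signal, so that \eqref{eq.harnack} can be applied. This costs a power of the oscillation, but the power is less than one.

\begin{proposition}\label{prop:contract}
For all $\theta\in\Theta$ and $n\geq0$, we have, everywhere on $\Omega$,
\begin{align*}
D_{n+1}^\theta\leq\tfrac34\,D_n^\theta\circ S_1+\tfrac12\log\kappa_\theta+\tfrac32\log K_1.
\end{align*}
\end{proposition}

\begin{proof}
Fix $\theta$ and $y$, and abbreviate $K:=K_1(y)$, $Z^x:=Z_1^{\theta,x}(y)$, $\xi^x:=\xi_1^{\theta,x}$,
\begin{align*}
u:=\ell_n^\theta(\cdot,S_1y),\qquad v:=\ell_{n+1}^\theta(\cdot,y).
\end{align*}
By Lemma \ref{le:pathwise}(c), $v(x)=\bE[Z^xu(\xi^x)]$. For any $x,z$, the Cauchy--Schwarz inequality, Lemma \ref{le:pathwise}(a) and \eqref{eq.harnack} give
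\begin{align*}
v(x)^2\leq K\,\bE\big[u(\xi^x)^2\big]\leq\kappa_\theta K\,\bE\big[u(\xi^z)^2\big]\leq\kappa_\theta K\,(\max u)^{3/2}\,\bE\big[u(\xi^z)^{1/2}\big].
\end{align*}
A second application of the Cauchy--Schwarz inequality restores the weight:
\begin{align*}
\bE\big[u(\xi^z)^{1/2}\big]\leq\big(\bE[1/Z^z]\big)^{1/2}\big(\bE[Z^zu(\xi^z)]\big)^{1/2}\leq K^{1/2}v(z)^{1/2}.
\end{align*}
Finally, $v(z)\geq(\min u)\,\bE Z^z\geq(\min u)/K$. Therefore,
\begin{align*}
\left(\frac{v(x)}{v(z)}\right)^2\leq\kappa_\theta K^{3/2}\left(\frac{\max u}{v(z)}\right)^{3/2}\leq\kappa_\theta K^3\left(\frac{\max u}{\min u}\right)^{3/2}.
\end{align*}
Maximize over $x,z$ and take logarithms.
\end{proof}

\section{Proof of consistency}\label{se:proof}

Throughout this section, $\theta$ is the true parameter and $Q:=Q^\theta$. By Lemma \ref{le:ergodic} in the Appendix, each shift $S_n$, $n=1,2,\ldots$, preserves $Q$ and is ergodic. Since $\|Y\|_t\leq t\|h^\theta\|_C+\|W\|_t$, we also have $Q[\log K_t]<\infty$. By Lemma \ref{le:pathwise}(a), all the logarithms of likelihoods below are therefore integrable.

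\subsection{Stability of the likelihood in the initial state}

\begin{cor}\label{cor:osc}
For every $\theta'\in\Theta$ and every integer $n\geq0$,
\begin{align*}
Q[D_n^{\theta'}]\leq2\log\kappa_{\theta'}+6\,Q[\log K_1].
\end{align*}
\end{cor}

\begin{proof}
Denote the right-hand side by $c$. As $S_1$ preserves $Q$, Proposition \ref{prop:contract} gives $Q[D_{n+1}^{\theta'}]\leq\frac34Q[D_n^{\theta'}]+\frac14c$. Since $D_0^{\theta'}=0$, the claim follows by induction.
\end{proof}

\subsection{Divergence of the expected log-likelihood ratio}

\begin{proposition}\label{prop:entropy}
Let $\theta'\notin\overline\Theta(\theta)$ and $R_n:=L_n^{\theta',\nu_0^{\theta'}}/L_n^{\theta,\nu_0^\theta}$. Then $Q[\log R_n]\to-\infty$ as $n\to\infty$.
\end{proposition}

\begin{proof}
The variable $R_n$ is the density of $Q^{\theta'}$ with respect to $Q$ on $\cF_n$. Hence $(R_n)$ is a positive $Q$-martingale with mean one, and it has an a.s.\ limit $R_\infty$. Fatou's lemma gives $Q[R_\infty\mathbf 1_A]\leq Q^{\theta'}(A)$ for $A\in\bigcup_n\cF_n$, and the monotone class theorem extends this to all Borel sets $A$. The measures $Q$ and $Q^{\theta'}$ are mutually singular by Lemma \ref{le:ergodic}, so $R_\infty=0$, $Q$-a.s. Applying Fatou's lemma to $R_n-\log R_n\geq0$, we obtain $1-Q[\log R_n]\to\infty$.
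\end{proof}

\subsection{Uniform decay of the likelihood ratio}

For a nonempty compact set $U\subset\Theta$, put
\begin{align*}
G_t^U:=\max_{\theta''\in U}\log\lmax_t^{\,\theta''}-\log\lmin_t^\theta.
\end{align*}
This function is continuous in $(t,y)$. By \eqref{eq.submult} and Lemma \ref{le:pathwise}(a),
\begin{align}
G_{t+s}^U\leq G_t^U+G_s^U\circ S_t,\qquad|G_t^U|\leq2\log K_t.\label{eq.subadd}
\end{align}

\begin{proposition}\label{prop:local}
Every $\theta'\notin\overline\Theta(\theta)$ is the center of a closed ball $U\subset\Theta$ of positive radius such that $\limsup_{t\to\infty}G_t^U/t<0$, $Q$-a.s.
\end{proposition}

\begin{proof}
By \eqref{eq.sandwich},
\begin{align*}
G_n^{\{\theta'\}}\leq\log R_n+D_n^{\theta'}+D_n^\theta.
\end{align*}
By Corollary \ref{cor:osc} and Proposition \ref{prop:entropy}, we can fix an integer $n\geq1$ with $Q[G_n^{\{\theta'\}}]<0$. As a closed ball $U$ shrinks to its center $\theta'$, we have $G_n^U\to G_n^{\{\theta'\}}$ pointwise, by Lemma \ref{le:pathwise}(b). By dominated convergence, $Q[G_n^U]<0$ for some such ball of positive radius.

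For $kn\leq t<(k+1)n$, the inequalities \eqref{eq.subadd} and the monotonicity of $K_t$ in $t$ give
\begin{align*}
G_t^U\leq\sum_{j=0}^{k-1}G_n^U\circ S_{jn}+2\log K_n\circ S_{kn}.
\end{align*}
We apply Birkhoff's theorem to $S_n$. Almost surely, the sum divided by $k$ tends to $Q[G_n^U]$. The last term is $o(k)$, because the ergodic averages of $\log K_n$ have a finite limit. Hence $\limsup_{t\to\infty}G_t^U/t\leq Q[G_n^U]/n<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Theta_\varepsilon$ is nonempty. It is compact and disjoint from $\overline\Theta(\theta)$, so it is covered by finitely many balls $U_1,\ldots,U_N$ from Proposition \ref{prop:local}. By \eqref{eq.sandwich},
\begin{align*}
\Delta_t:=\sup_{\theta'\in\Theta_\varepsilon}\log\frac{L_t^{\theta',\nu}}{L_t^{\theta,\nu}}\leq\max_{i\leq N}G_t^{U_i},
\end{align*}
which proves \eqref{eq.main}. For each $t$, we have $Q\ll\WW$ on $\cF_t$, so $\hat\theta_t^\nu$ maximizes the likelihood $Q$-a.s. Therefore $Q(\hat\theta_t^\nu\in\Theta_\varepsilon)\leq Q(\Delta_t\geq0)$. The right-hand side tends to zero by \eqref{eq.main}, which proves \eqref{eq.consistency}.
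\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{le:harnack}}\label{subse:harnack}

We use the Gaussian bounds of Aronson type; see \cite{Aronson}, and \cite[Theorem 1.2(i)]{MPZ} for a statement in terms of stochastic differential equations. They give the following. If the drift and diffusion coefficients are bounded and Lipschitz, and the diffusion matrix is uniformly elliptic, then the solution started at $x$ has a density $p(x,\cdot)$ at time $1$, and there is $c\geq1$ such that
\begin{align*}
c^{-1}e^{-c|x-z|^2}\leq p(x,z)\leq c\,e^{-|x-z|^2/c},\qquad x,z\in\RR^q.
\end{align*}
We apply this to $\xi^{\theta,x}$. For $x,z\in[0,1)^q$, the sum $\sum_{k\in\ZZ^q}p(x,z+k)$ then lies between two constants $0<c_1\leq c_2<\infty$. By periodicity, for all $x\in\RR^q$ and all periodic Borel $f\geq0$,
\begin{align*}
c_1\int_{[0,1)^q}f(z)\,dz\leq\EE^{\theta,x}f(X_1)\leq c_2\int_{[0,1)^q}f(z)\,dz.
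\end{align*}
This gives \eqref{eq.harnack} with $\kappa_\theta:=c_2/c_1$.

Let $(P_t)$ be the transition semigroup of the signal on $\TT$. By \eqref{eq.harnack}, we have Doeblin's condition $P_1(x,\cdot)\geq\kappa_\theta^{-1}P_1(0,\cdot)$. Thus $\mu\mapsto\mu P_1$ is a strict contraction of $\cP(\TT)$ in total variation, and it has a unique fixed point $\nu_0^\theta$. For every $t$, the measure $\nu_0^\theta P_t$ is also a fixed point, so it equals $\nu_0^\theta$.\qed

\subsection{Proof of Lemma \ref{le:pathwise}}\label{subse:pathwise}

Let $\cL^\theta$ be the generator of the signal, and let $\nabla h^\theta$ be the Jacobian matrix of $h^\theta$. By It\^o's formula, $\log Z_t^{\theta,x}(y)=A_t+M_t$, where
\begin{align*}
&A_t:=y_t^\top h^\theta(\xi_t)-\int_0^t\Big(y_r^\top\cL^\theta h^\theta(\xi_r)+\tfrac12|h^\theta(\xi_r)|^2\Big)dr,\\
&M_t:=-\int_0^ty_r^\top(\nabla h^\theta\,\varsigma^\theta)(\xi_r)\,d\beta_r.
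\end{align*}
The functions $h^\theta$, $\cL^\theta h^\theta$ and $\nabla h^\theta\,\varsigma^\theta$ are bounded and jointly continuous on $\Theta\times\RR^q$.

\smallskip

(a) There is a constant $c$ such that $|A_t|\leq c(1+t)(1+\|y\|_t)$ and $\langle M\rangle_t\leq ct\|y\|_t^2$. Since $\bE\exp(pM_t-p^2\langle M\rangle_t/2)\leq1$, the moment bound follows. Taking $p=\pm1$ and using $\bE Z\geq1/\bE[1/Z]$, we obtain the bounds on $\ell$.

\smallskip

(b) Let $(t_k,\theta_k,x_k,y^k)\to(t,\theta,x,y)$. The inequalities of Doob and Gronwall give
\begin{align*}
\bE\sup_{r\leq t+1}|\xi_r^{\theta_k,x_k}-\xi_r^{\theta,x}|^2\to0.
\end{align*}
By dominated convergence and It\^o's isometry, the corresponding variables $A$ and $M$ converge in $L^2(\bP)$. So the variables $Z$ converge in probability, and they are bounded in $L^2(\bP)$ by (a). Hence $Z_t^{\theta,x}(y)$ is continuous in $(t,\theta,x,y)$ with values in $L^1(\bP)$, which implies (b).

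\smallskip

(c) If $y$ is piecewise $C^1$, integration by parts gives
\begin{align}
\log Z_t^{\theta,x}(y)=\int_0^th^\theta(\xi_r)^\top\dot y_r\,dr-\frac12\int_0^t|h^\theta(\xi_r)|^2\,dr.\label{eq.smooth}
\end{align}
For such $y$, the identity (c) is the Markov property of $\xi$. These paths are dense in $\Omega$, and both sides of (c) are continuous in $y$, by the proof of (b) and the compactness of $\TT$. Thus (c) holds for all $y$.

\smallskip

(d) Fix $t>0$, $\theta$ and $x$. Let $y^k$ interpolate $y$ linearly between the points $jt/k$, $j\geq0$. The first integral in \eqref{eq.smooth}, evaluated at $y^k$, is the integral with respect to $dy$ of the step function formed by the averages of $h^\theta(\xi)$ over the grid intervals. By It\^o's isometry and dominated convergence, it converges in $L^2(\bP\otimes\WW)$ to the Wiener integral of $h^\theta(\xi)$. Along a subsequence, we therefore have, $\bP\otimes\WW$-a.s.,
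\begin{align*}
Z_t^{\theta,x}(y^k)\to\mathcal E:=\exp\left(\int_0^th^\theta(\xi_r)^\top dy_r-\frac12\int_0^t|h^\theta(\xi_r)|^2\,dr\right).
\end{align*}
On the other hand, $Z_t^{\theta,x}(y^k)\to Z_t^{\theta,x}(y)$ in $L^1(\bP)$ for every $y$. By Fubini's theorem, $\ell_t^\theta(x,y)=\bE\,\mathcal E$ for $\WW$-a.e.\ $y$. Since $W$ is independent of $X$, the Cameron--Martin theorem shows that $\mathcal E$ is the density on $\cF_t$ of the conditional law of $Y$ given $X=\xi$. Averaging over $\xi$, and then over $x$ with respect to $\nu$, we obtain (d).\qed

\subsection{Ergodicity and singularity of the observation laws}

\begin{lemma}\label{le:ergodic}
For each $\theta\in\Theta$ and each integer $n\geq1$, the shift $S_n$ preserves $Q^\theta$ and is ergodic. If $Q^{\theta'}\neq Q^\theta$, then these two measures are mutually singular.
\end{lemma}

\begin{proof}
For a Borel set $A\subset\Omega$, consider the periodic function $\phi_A(x):=\PP^{\theta,x}(Y\in A)$. Let $(\mathcal G_t)$ be the filtration of $(X,Y)$. The Markov property of $X$ and the independence of the increments of $W$ give, for any $\nu$,
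\begin{align}
\PP^{\theta,\nu}(S_tY\in A\,|\,\mathcal G_t)=\phi_A(X_t).\label{eq.markov}
\end{align}
Taking expectations with $\nu=\nu_0^\theta$, we get $Q^\theta(S_t^{-1}A)=\nu_0^\theta[\phi_A]=Q^\theta(A)$.

Now suppose that $A=S_n^{-1}A$. Then $A=S_1^{-1}A'$ with $A':=S_{n-1}^{-1}A$, and \eqref{eq.markov} gives $\phi_A(x)=\EE^{\theta,x}\phi_{A'}(X_1)$. By \eqref{eq.harnack}, $\phi_A(x)\geq\phi_A(z)/\kappa_\theta$ for all $x,z$, and so $\phi_A\geq Q^\theta(A)/\kappa_\theta$. By L\'evy's zero--one law and \eqref{eq.markov}, we have, $\PP^{\theta,\nu_0^\theta}$-a.s.,
\begin{align*}
\mathbf 1_A(Y)=\lim_{k\to\infty}\PP^{\theta,\nu_0^\theta}(Y\in A\,|\,\mathcal G_{kn})=\lim_{k\to\infty}\phi_A(X_{kn})\geq Q^\theta(A)/\kappa_\theta.
\end{align*}
Thus $Q^\theta(A)>0$ forces $Q^\theta(A)=1$, which is ergodicity.

Finally, choose a Borel set $A$ with $Q^\theta(A)\neq Q^{\theta'}(A)$. By Birkhoff's theorem, the averages $k^{-1}\sum_{j<k}\mathbf 1_A\circ S_j$ converge a.s.\ to $Q^\theta(A)$ under $Q^\theta$, and to $Q^{\theta'}(A)$ under $Q^{\theta'}$. Hence the two measures are carried by disjoint sets.
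\end{proof}

\end{document}
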